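\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,multicol}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\add}{add}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\bev}{\overline{\mathrm{ev}}}
\newcommand{\Wl}{\mathbf{2Weyl}_\ell}
\newcommand{\Bim}{\mathbf{Bim}}
\newcommand{\T}{\mathbf{TL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sR}{\mathsf{R}}
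\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bP}{\bar P}

\begin{document}

\title{The Temperley-Lieb tower at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a 2-category $\Wl$ by generators and relations. Over a field of characteristic zero, and for every value of the parameter, it describes all natural transformations between composites of induction and restriction on modules over Temperley-Lieb algebras. We give bases for its 2-morphism spaces and determine when their dimensions are the generic ones. Over an arbitrary field we classify the indecomposable summands of these composites and compute the resulting Grothendieck groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

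A chain of algebras $A_0\subset A_1\subset\cdots$ gives induction and restriction functors between consecutive module categories. Much of its representation theory is recorded by the natural transformations between composites of these functors. For symmetric groups they are organized by Khovanov's Heisenberg category \cite{Kho}, and for Hecke algebras by its deformation due to Licata and Savage \cite{LS}.

For the Temperley-Lieb algebras $\TL_n$, Harper and Samuelson \cite{HS}, continuing work of Quinn, defined a 2-category $\mathbf{2Weyl}$ over $\mathbb C(q)$. Their main theorem says that it acts on $\T=\bigoplus_n\TL_n\text{-mod}$, with generators $Q_+$ and $Q_-$ acting by induction and restriction. Savage \cite{Sav} then simplified the presentation, proved a basis theorem and full faithfulness, and computed the Grothendieck ring. Both papers assume that all quantum integers $[n]$, $n\ge1$, are invertible, so that every $\TL_n$ is semisimple. Savage lists the non-generic case as a direction for further work, and singles out the loop value $\delta=0$.

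We treat the non-generic case here. It needs a different presentation: the known relations divide by quantum integers, the projections onto isotypic components no longer exist, and induction need not be exact. Let $\Bbbk$ be a field, let $q\in\Bbbk^\times$, and let $\ell$ be the least positive integer with $[\ell]=0$, or $\infty$ if there is none. We construct a 2-category $\Wl$ from a calculus whose relations have integer coefficients and do not depend on $\ell$.

\begin{Thm}[Theorems \ref{thm:basis} and \ref{thm:main}]
Let $\Bbbk$ have characteristic zero and let $q\in\Bbbk^\times$ be arbitrary. There is a 2-functor $\rho:\Wl\to\End(\T)$ sending $Q_+$ to induction and $Q_-$ to restriction, and it is bijective on every space of 2-morphisms. These spaces have explicit bases.
\end{Thm}

At a generic parameter, the dimension of a 2-morphism space is a number of pairs of lattice paths. One might hope that this formula holds for all $q$. It does not.

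\begin{Thm}[Corollary \ref{cor:dim}]
In characteristic zero, all 2-morphism spaces have their generic dimension if and only if $\ell=\infty$ or $\delta=0$.
\end{Thm}

For example, when $\delta=1$ the space $\Hom_{\TL_3}(\TL_5,\TL_3)$ has dimension $43$ instead of $42$. Our last result has no hypothesis on the field or the parameter.

\begin{Thm}[Theorem \ref{thm:class} and Corollary \ref{cor:K0}]
Let $\Bbbk$ and $q$ be arbitrary, and fix $m$ and $n$. The composites of induction and restriction from $\TL_m\text{-mod}$ to $\TL_n\text{-mod}$ have only finitely many indecomposable summands up to isomorphism. These are listed by an explicit recursion on the digits of two weights, which also computes the Grothendieck groups and their multiplication.
\end{Thm}

\begin{rem}
In positive characteristic with $\ell<\infty$ we determine the 1-morphisms, but we do not obtain a presentation or a basis for the 2-morphisms. The case $\ell=\infty$ of our results is included for uniformity and is not new; see \cite{Sav}.
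\end{rem}

Several ingredients come from earlier work. Blocks of $\TL_n$ at roots of unity, and the branching of standard modules, are described in \cite{GW,RSA}. The role of the zigzag algebra \cite{HK} for quantum $\mathfrak{sl}_2$ is well known \cite{AT}. A recursion on digits for the blocks of $GL_2$ appears in work of Miemietz and Turner \cite{MT}; ours is a recursion for functors between blocks. Labelling regions by blocks is in the spirit of \cite{QSY}, and Lemma \ref{lem:small} is the standard property of idempotents in a monoidal category \cite{BD}.

The paper is organized as follows. Section \ref{sec:notation} lists notation. Section \ref{sec:TL} transfers the problem to quantum $\mathfrak{sl}_2$. Sections \ref{sec:calc} and \ref{sec:weyl} define the calculus and $\Wl$, and Section \ref{sec:action} constructs the action. Section \ref{sec:bases} proves the basis statements, and Section \ref{sec:K0} treats arbitrary fields. The appendix states the results on quantum $\mathfrak{sl}_2$ that we use, labelled (A1)--(A5).

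\section{Table of notation}\label{sec:notation}
\begin{multicols}{2}\noindent
$\Bim$ 2-category of bimodules, Sec.~\ref{sec:TL}\\
$\sC$, $\sS$ regular and singular parts, Sec.~\ref{ssec:trans}\\
$\cD$ zigzag calculus, Sec.~\ref{sec:calc}\\
$\sE(q)$ truncated tensor functors, Sec.~\ref{sec:K0}\\
$F$, $G$ translation functors, Sec.~\ref{ssec:trans}\\
$I_\epsilon$, $\Theta_\epsilon$ composites, Sec.~\ref{sec:TL}\\
$O_a$ truncation functor, Appx.~\ref{sec:app}\\
$\sR$, $\sR^n$ module categories, Appx.~\ref{sec:app}\\
$\Wl$ Weyl 2-category, Sec.~\ref{sec:weyl}\\
$Z$, $Z_s$ zigzag algebras, Sec.~\ref{sec:calc}
\end{multicols}

\section{The Temperley-Lieb Algebra}\label{sec:TL}

Put $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$ and $\delta=[2]$, so that $\delta=0$ exactly when $\ell=2$. The algebra $\TL_n$ has generators $e_1,\dots,e_{n-1}$ with relations $e_i^2=\delta e_i$, $e_ie_{i\pm1}e_i=e_i$, and $e_ie_j=e_je_i$ for $|i-j|>1$. All modules are finite dimensional. We identify left and right $\TL_n$-modules by the anti-involution fixing the $e_i$.

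A \emph{word} from $m$ to $n$ is a sequence of signs $\epsilon=\epsilon_d\cdots\epsilon_1$ whose \emph{levels} $n_i=m+\epsilon_1+\dots+\epsilon_i$ are nonnegative, with $n_d=n$. Let $I_\epsilon$ be the corresponding composite of $\Ind$ (for $+$) and $\Res$ (for $-$). Let $\Bim$ be the 2-category with objects $n\ge0$, whose 1-morphisms are the summands of finite sums of the $I_\epsilon$, and whose 2-morphisms are all natural transformations. Equivalently, these are bimodules and bimodule maps.

\subsection{Induction and Restriction}
We use the notation of the appendix, and also write $V$ for the functor $V\otimes-$. Define
\[
U=V:\sR^n\to\sR^{n+1},\qquad D=O_nV:\sR^{n+1}\to\sR^n .
\]
Then $D$ is right adjoint to $U$. Both are left exact, are exact on good modules, and preserve goodness. Let $\Theta_\epsilon$ be the composite of $U$'s and $D$'s given by $\epsilon$.

A natural transformation between left exact functors on $\sR^n$ amounts to one between their restrictions to injective modules. By (A1) it also amounts to one between their restrictions to good modules.

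\begin{prop}\label{prop:transfer}
For any $\Bbbk$ and $q$ there are isomorphisms $\Hom(I_\epsilon,I_{\epsilon'})\cong\Hom(\Theta_\epsilon,\Theta_{\epsilon'})$ which respect vertical and horizontal composition.
\end{prop}

\begin{proof}
Let $T_n=V^{\otimes n}$ and $h=\Hom(T_n,-):\sR^n\to\TL_n\text{-mod}$. This functor is exact on good modules. Adjunction gives $\Res h\cong hD$, and the mate $\Ind h\to hU$ is invertible on $T_n$.

Call a good module $X\in\sR^n$ \emph{presented} if there is an exact sequence $T^1\to T^0\to X\to0$, with $T^i\in\add T_n$, which stays exact under every $\Theta_\epsilon$ and $h\Theta_\epsilon$, including the empty word. It suffices that both kernels in the sequence be good. We claim that $U$ and $D$ send good modules to presented modules.

If $\delta\neq0$, or $n$ is odd, or $n=0$, then every tilting module in $\sR^n$ lies in $\add T_n$. In these cases every good module has a presentation with good kernels, by (A1). Now let $\delta=0$ and let $n>0$ be even. For good $X\in\sR^{n-1}$, tensoring a presentation with $V$ gives one of $UX$ with good kernels.

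Suppose $n\geq4$. The surjections $U\nabla(n-1)\to\nabla(n)$ and $U\nabla(n-3)\to\nabla(n-2)$ have kernels $\nabla(n-2)$ and $\nabla(n-4)$. So the horseshoe lemma gives a presentation of $\nabla(n)$ with good kernels. It then gives one of $DX$ for good $X\in\sR^{n+1}$, because $DX$ is filtered by $\nabla(n)$ and modules $U\nabla(\lambda)$ with $\lambda<n$.

Suppose $n=2$. Since $\sR^1$ and $\sR^3$ are semisimple, only $D\nabla(3)=\nabla(2)$ remains. Use $T_2\xrightarrow{e_1}T_2\to\nabla(2)\to0$. The functor $h$ turns this into the exact sequence $\TL_2\xrightarrow{e_1}\TL_2\to\Bbbk\to0$, while $U$ and $D$ turn it into split exact sequences. The claim follows.

For presented $X$, the sequence $hT^1\to hT^0\to hX\to0$ is a projective presentation. Hence $\Hom(X,Y)\cong\Hom(hX,hY)$ for all $Y$, and $\Ind hX\cong hUX$. By the claim, $I_\epsilon h\cong h\Theta_\epsilon$ on presented modules.

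Since the $I_\epsilon$ are right exact, a transformation $I_\epsilon\to I_{\epsilon'}$ amounts to one on projective modules. By the previous paragraph this amounts to a transformation $\Theta_\epsilon\to\Theta_{\epsilon'}$ on $\add T_m$, which extends uniquely to presented modules. These include an injective cogenerator of $\sR^m$, namely $D$ applied to one of $\sR^{m+1}$. So it extends uniquely to $\sR^m$. Corresponding transformations are those that agree under $I_\epsilon h\cong h\Theta_\epsilon$ on presented modules, and this condition respects both compositions.
\end{proof}

We therefore regard the 1-morphisms of $\Bim$ as summands of sums of the $\Theta_\epsilon$.

\subsection{Translation Functors}\label{ssec:trans}
Assume $\ell<\infty$. By (A3) we have $\sR=\bigoplus_{j=0}^\ell\sR_j$. By (A5) we identify $\sR_0\oplus\sR_\ell$ with $\sS=\sR(q')$, where $q'=\pm1$. The modules of $\sS$ with even weights correspond to $\sR_\ell$.

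For $0<j<\ell$ we call $\sR_j$ \emph{regular}. For each $k\geq0$ it has exactly one highest weight $\lambda$ with $\lfloor\lambda/\ell\rfloor=k$. We write $L_k$ and $\nabla_k$ for $L(\lambda)$ and $\nabla(\lambda)$, and call $k$ their \emph{index}. The index of $L(k)\in\sS$ is $k$.

The functor $V$ maps $\sR_j$ to $\sR_{j-1}\oplus\sR_{j+1}$. Its components are exact, and opposite components are biadjoint. Between regular parts they send $\nabla_k$ to $\nabla_k$, so they are mutually inverse on Grothendieck groups. Their units and counits are then invertible on simple modules, and hence on all modules. We use these equivalences to identify all regular $\sR_j$ with one category $\sC$.

The remaining components of $V$ form biadjoint exact functors $F:\sS\to\sC$ and $G:\sC\to\sS$. By (A1), $F\nabla(k)$ is filtered by $\nabla_k$ and $\nabla_{k+1}$, and $G\nabla_k\cong\nabla(k)\oplus\nabla(k-1)$. On $\sC$ and $\sS$ we write $O_s$ for the largest submodule whose composition factors have index at most $s$. Each truncation of $\sR$ restricts to functors of this form.

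\begin{lem}\label{lem:FG}
The following hold over any field.
\begin{enumerate}
\item There is an exact functor $\iota:\sS\to\sC$ with $\iota L(k)\cong L_k$ and $G\iota\cong\id$.
\item $GF\cong\id\oplus V\oplus\id$, where $V$ is now the two-dimensional module of $\sS$.
\item $GO_s=O_sGO_s$, $\ O_sF=O_sFO_s$, $\ FO_s=O_{s+1}FO_s$, and $O_sG=O_sGO_{s+1}$.
\item $GO_sF\cong O_{s-1}\oplus O_sVO_s\oplus O_s$.
\end{enumerate}
\end{lem}

\begin{proof}
By (A4), the functor $-\otimes X^{[1]}$ preserves $\sR_j$ if $X$ has even weights, and sends $\sR_j$ to $\sR_{\ell-j}$ if $X$ has odd weights. It commutes with $V\otimes-$. On a regular $\sR_j$, the functor $G$ is the sum of the components of powers of $V$ along the monotone walks from $j$ to $0$ and to $\ell$. This description is symmetric under $j\mapsto\ell-j$. Therefore $G(M\otimes X^{[1]})\cong G(M)\otimes X$ for regular $M$, and $GF(X)\cong GF(\Bbbk)\otimes X$, naturally in $X$.

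The module $GF(\Bbbk)$ is filtered by $\nabla(0)$, $\nabla(0)$ and $\nabla(1)$, so it is $\Bbbk\oplus V\oplus\Bbbk$. This proves (2). For (1), put $\iota X=X^{[1]}$ for even $X$ and $\iota X=L(\ell-2)\otimes X^{[1]}$ for odd $X$, and use (A4) and $G\nabla_0=\Bbbk$.

By (1), $G$ preserves indices. By (1) and (2), $F$ raises them by at most one. This gives the first and third identities of (3), and the other two follow by adjunction.

It is enough to prove (4) naturally for good $X=O_sX$ whose weights have a single parity. If this is the parity of $s-1$, then $O_sFX=FX$ and (2) applies.

Otherwise put $C(X)=FX/O_sFX$, a sum of copies of $\nabla_{s+1}$. Apply $G$ to $FX\to C(X)$ and separate parities. One part is a surjection from $V\otimes X$ onto a sum of copies of $\nabla(s+1)$. Its kernel has index at most $s$, and so equals $O_s(V\otimes X)$.

The other part is a natural surjection $X\oplus X\to C'(X)$. Here $C'$ is exact on these good modules, kills $\nabla(k)$ for $k<s$, and sends $\nabla(s)$ to $\nabla(s)$. Since $\End\nabla(s)=\Bbbk$, we have $C'(X)\cong X/O_{s-1}X$, and both components of the surjection are fixed scalar multiples of the quotient map. The scalars are not both zero. After a constant change of basis the kernel is $O_{s-1}X\oplus X$.
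\end{proof}

\section{The Zigzag Calculus}\label{sec:calc}

Let $Z$ be the zigzag algebra on the vertices $i\geq0$. It has a basis consisting of orthogonal idempotents $1_i$, arrows $x_{ij}\in1_iZ1_j$ for $|i-j|=1$, and loops $c_i\in1_iZ1_i$. The only nonzero products of arrows and loops are $x_{ij}x_{ji}=c_i$. Let $\tr$ be $1$ on the loops and $0$ on the other basis elements. Put
\[
P_i=Z1_i,\qquad P_i^\vee=1_iZ,\qquad Z_s=Z/(1_i: i>s).
\]
We now present a 2-category modelled on these bimodules. Juxtaposition and $\otimes$ denote horizontal composition, and $\circ$ denotes vertical composition.

\subsection{Definition}
Let $\cD$ be the additive $\Bbbk$-linear 2-category with two objects $\bullet$ and $*$, and generating 1-morphisms
\[
P_i:*\to\bullet,\qquad P_i^\vee:\bullet\to*,\qquad Z_i:\bullet\to\bullet\qquad(i\geq0).
\]
We write $\bP_i=Z_iP_i$, $\bP_i^\vee=P_i^\vee Z_i$ and $Z_\infty=\one_\bullet$. The generating 2-morphisms are listed on the left below. On the right is the bimodule map that each will represent.
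\[
\begin{array}{ll}
z:P_i\to P_j\quad(z\in1_iZ1_j)&\text{right multiplication by }z\\
\ev_i:P_iP_i^\vee\to\one_\bullet&\text{multiplication}\\
\eta_i:\one_*\to P_i^\vee P_i&1\mapsto1_i\\
\coev_i:\one_\bullet\to P_iP_i^\vee&1\mapsto1_i\otimes c_i+c_i\otimes1_i+\sum_jx_{ji}\otimes x_{ij}\\
\tau_i:P_i^\vee P_i\to\one_*&\tr\\
\pi_s:\one_\bullet\to Z_s&\text{the quotient map}\\
\sigma_i:Z_{i-1}\to\bP_i\bP_i^\vee\quad(i\geq1)&1\mapsto x_{i-1,i}\otimes x_{i,i-1}\\
\omega_0:Z_0\to\one_\bullet&1\mapsto c_0
\end{array}
\]
In string diagrams the first five are coupons, cups and caps. When a relation declares a morphism invertible, its inverse is added as a generator. The first relations are as follows.

\begin{itemize}
\item[(R1)] The cups and caps make $P_i$ and $P_i^\vee$ biadjoint. Coupons are linear in $z$, the coupon $1_i$ is the identity, and $z$ followed by $z'$ is $zz'$. The left and right mates of a coupon agree, and are again called $z$.
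\item[(R2)] Put $|z\rangle=(P_i^\vee z)\circ\eta_i$ for $z\in1_iZ1_j$. Then $\tau_i\circ|z\rangle=\tr(z)$ when $i=j$. As $z$ runs over the basis of $1_iZ1_j$, the $|z\rangle$ form an isomorphism $\bigoplus\one_*\to P_i^\vee P_j$.
\item[(R3)] We have $\pi_sZ_s=Z_s\pi_s$, and $Z_sP_i=0=P_i^\vee Z_s$ for $i>s$. The following are invertible: $\pi_tZ_s$ and $Z_s\pi_t$ for $s\le t$; $\pi_sP_i$ and $P_i^\vee\pi_s$ for $i<s$; and $(P_s^\vee\pi_sP_s)\circ\eta_s$.
\end{itemize}

\begin{lem}\label{lem:small}
If $\pi_sN'$ is invertible, then precomposition with $\pi_sN$ is a bijection $\Hom(Z_sN,N')\to\Hom(N,N')$. The same holds with $Z_s$ on the right.
\end{lem}
\begin{proof}
By the interchange law and $\pi_sZ_s=Z_s\pi_s$, an inverse is $f\mapsto(\pi_sN')^{-1}\circ Z_sf$.
\end{proof}

We identify a product of $Z$'s with the factor of least index, by the unique isomorphism compatible with the maps from $\one_\bullet$. The lemma defines the following morphisms.
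\begin{itemize}
\item $\pi:Z_s\to Z_t$ for $t\le s\le\infty$, with $\pi\circ\pi_s=\pi_t$. We also write $\pi$ for its horizontal composites with identities, such as $P_i\to\bP_i$.
\item $\bev_i:\bP_i\bP_i^\vee\to Z_i$, with $\bev_i\circ(\pi\otimes\pi)=\pi_i\circ\ev_i$.
\item $\alpha:\bP_i\to P_{i-1}$, with $\alpha\circ\pi=x_{i,i-1}$.
\item $t_k:Z_{k+1}\to\one_\bullet$, the composite of $\ev_k$ with the factorization of $\coev_k$ through $Z_{k+1}$.
\end{itemize}
With $\omega_{-1}=0$, define $\omega_{k+1}:Z_{k+1}\to\one_\bullet$ by
\begin{equation}\label{eq:omega}
\omega_{k+1}=t_k-2\,\omega_k\circ\pi-\omega_{k-1}\circ\pi .
\end{equation}
By (R2) and (R3), $\pi\circ|x_{i,i-1}\rangle$ identifies $\one_*$ with $\bP_i^\vee P_{i-1}$. So $\sigma_iP_{i-1}$ is a morphism
\[
\gamma:\bP_{i-1}\to\bP_i .
\]
The mirror constructions give $\alpha:\bP_i^\vee\to P_{i-1}^\vee$ and $\gamma:\bP_{i-1}^\vee\to\bP_i^\vee$. The remaining relations are imposed for all indices for which they make sense.

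\begin{itemize}
\item[(R4)] $\bev_0$ is invertible, and $(\omega_0\circ\pi_0)P_0=c_0$.
\item[(R5)] $(\pi\otimes\pi)\circ\coev_i=\sigma_i\circ\pi_{i-1}$ for $i\geq1$, and $(\pi\otimes\pi)\circ\coev_0=0$.
\item[(R6)] $\sigma_{i+1}\circ\bev_i=\gamma\otimes\gamma$, and $(\gamma\otimes\id)\circ\sigma_i=0=(\id\otimes\gamma)\circ\sigma_i$.
\item[(R7)] $\bev_{i+1}\circ\sigma_{i+1}=\pi_{i+1}\circ\omega_i$, $\quad\pi_i\circ\omega_i=0$, $\quad\ev_i\circ(\alpha\otimes\alpha)=\omega_{i+1}\circ\bev_{i+1}$.
\end{itemize}

The mirror image of the second relation in (R4) is its mate. So $\cD$ has a \emph{mirror symmetry}, which reverses horizontal composition and exchanges $P_i\leftrightarrow P_i^\vee$ and $x_{ij}\leftrightarrow x_{ji}$.

\begin{prop}\label{prop:zeta}
The maps in the table define a 2-functor $\zeta$ from $\cD$ to bimodules, with $\zeta(\bullet)=Z$ and $\zeta(*)=\Bbbk$.
\end{prop}
\begin{proof}
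Relations (R1) and (R2) hold because $\tr$ is a nondegenerate symmetric trace, and $\coev_i$ is the sum over dual bases. The module $Z_s1_i$ is $P_i$ for $i<s$ and zero for $i>s$, while $\bP_i$ has basis $1_i,x_{i-1,i}$ (only $1_0$ if $i=0$). This gives (R3).

The morphism $\bev_i$ acts by multiplication, $\alpha$ by $1_i\mapsto x_{i,i-1}$, and $\gamma$ by $1_{i-1}\mapsto x_{i-1,i}$. Since $\ev_k\circ\coev_k$ is multiplication by $c_{k-1}+2c_k+c_{k+1}$, the morphism $\omega_k$ acts by $1\mapsto c_k$. Relations (R4)--(R7) now follow by evaluating on generators, using $Z_0=\Bbbk$, $x_{ij}x_{ji}=c_i$, $x_{i-1,i}x_{i,i+1}=0$, and $c_i=0$ in $Z_i$.
\end{proof}

\subsection{Basic Isomorphisms in $\cD$}\label{ssec:basic}
From now on in $\cD$, the letter $X$ denotes some $P_i$ or $\bP_i$, and $Y$ denotes some $P_j^\vee$ or $\bP_j^\vee$. We call $\one_*$, $X$, $Y$, $XY$ and $Z_s$ (for $s\le\infty$) the \emph{basic} 1-morphisms.

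By (R3), $Z_sP_i$ is isomorphic to $P_i$, $\bP_i$ or $0$ according as $i<s$, $i=s$ or $i>s$. By (R2) and (R3), the morphisms $\pi\circ|z\rangle$ give
\begin{equation}\label{eq:neck}
P_i^\vee Z_sP_j\cong\one_*\otimes1_iZ_s1_j .
\end{equation}
Here $\pi\circ|c_s\rangle=0$, because $c_s$ factors through $P_{s+1}$. So every composite of generating 1-morphisms is explicitly a direct sum of basic ones. We use these decompositions to write 2-morphisms as matrices.

\section{The Weyl 2-Category}\label{sec:weyl}

For $\ell<\infty$, let $\Gamma_\ell$ be the graph with vertices $\bullet_j$ for $0<j<\ell$ and $*_k$ for $k\geq0$. Each edge carries a 1-morphism of $\cD$ in each direction.
\begin{itemize}
\item Join $\bullet_j$ to $\bullet_{j+1}$, with label $\one_\bullet$ in both directions.
\item Join $*_k$ to $\bullet_{\ell-1}$ if $k$ is even, and to $\bullet_1$ if $k$ is odd. The label is $P_k$ leaving $*_k$ and $P_k^\vee$ entering it.
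\end{itemize}
A weight $\lambda\geq0$ \emph{belongs} to $*_k$ if $\lambda+1=(k+1)\ell$, and to $\bullet_j$ if $\lambda+1\equiv\pm j\pmod{2\ell}$. For $\ell=\infty$ the vertices are the $*_\lambda$, the weight $\lambda$ belongs to $*_\lambda$, and consecutive vertices are joined with label $\one_*$.

Let $B_n$ be the set of vertices containing a weight $\lambda\le n$ with $\lambda\equiv n\pmod 2$. For $b\in B_n$, put $E_{n,b}=\one_*$ if $b=*_k$. If $b=\bullet_j$, put $E_{n,b}=Z_r$, where $r=\lfloor\lambda/\ell\rfloor$ for the largest such $\lambda$ in $b$.

\begin{defn}
For a word $\epsilon$ with levels $n_0,\dots,n_d$, let $Q_\epsilon$ be the matrix with entries
\[
Q_\epsilon(b',b)=\bigoplus E_{n_d,b_d}\,\theta_d\,E_{n_{d-1},b_{d-1}}\cdots\theta_1\,E_{n_0,b_0}.
\]
The sum is over walks $b=b_0,\dots,b_d=b'$ in $\Gamma_\ell$ with $b_i\in B_{n_i}$, and $\theta_i$ is the label of the $i$-th step. The 2-category $\Wl$ has objects $n\geq0$. It is the additive Karoubi completion of the 2-category with 1-morphisms $Q_\epsilon$ and 2-morphisms
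\[
\Hom(Q_\epsilon,Q_{\epsilon'})=\bigoplus_{b,b'}\Hom_{\cD}\bigl(Q_{\epsilon'}(b',b),Q_\epsilon(b',b)\bigr).
\]
Thus diagrams of $\cD$ are read in reverse. Horizontal composition is matrix multiplication, using the identifications $E_{n,b}E_{n,b}\cong E_{n,b}$.
\end{defn}

The truncations $Z_s$ take the place of the isotypic projections $C_k$ of \cite{HS}. Unlike those, they are not summands of the identity.

\section{Action of $\Wl$ on $\T$}\label{sec:action}

In this section $\Bbbk$ has characteristic zero, so $\sS$ is semisimple.

\begin{lem}\label{lem:zigzag}
For $\ell<\infty$ there is an equivalence $\sC\simeq Z\text{-mod}$ under which $FL(k)=P_k$, and the $L(k)$-component of $G$ is multiplication by $1_k$.
\end{lem}
\begin{proof}
Put $P_k=FL(k)$. By biadjunction and $GL_j=L(j)$, it is both the projective cover and the injective hull of $L_k$. By Lemma \ref{lem:FG}(2), $\Hom(P_i,P_j)$ has dimension $2$ if $i=j$, dimension $1$ if $|i-j|=1$, and is zero otherwise.

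The image of a nonzero map $P_{i\pm1}\to P_i$ contains the socle $L_i$. So the composite $P_i\to P_{i\pm1}\to P_i$ of nonzero maps is nonzero, and spans the radical of $\End(P_i)$. Rescaling these maps inductively in $i$ makes the two composites at each vertex equal. This identifies $\bigoplus\Hom(P_i,P_j)$ with $Z$.
\end{proof}

\begin{prop}\label{prop:rep}
There is a 2-functor $\rho:\Wl\to\Bim$ with $\rho(Q_\epsilon)=I_\epsilon$. Under it, $\Hom(I_\epsilon,I_{\epsilon'})$ is identified with the space of bimodule maps
\[
\bigoplus_{b,b'}\Hom\bigl(\zeta Q_{\epsilon'}(b',b),\zeta Q_\epsilon(b',b)\bigr),
\]
and $\rho$ is identified with $\zeta$.
\end{prop}
\begin{proof}
The blocks of $\sR$ are indexed by the vertices of $\Gamma_\ell$, and those meeting $\sR^n$ by $B_n$. We have $\Theta_\epsilon=O_{n_d}VO_{n_{d-1}}\cdots VO_{n_0}$ on $\sR^m$. Decomposing by blocks writes it as a sum over walks. By Section \ref{ssec:trans} and Lemma \ref{lem:zigzag}, each step is an identity, $P_k\otimes-$, or multiplication by $1_k$. Each truncation is the identity at a vertex $*_k$, and is $O_r$ where $E_{n,b}=Z_r$.

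Now conjugate by the duality of $Z$-mod coming from the anti-involution $x_{ij}\mapsto x_{ji}$, and by linear duality on vector spaces. This reverses natural transformations. It fixes the steps, since $P_k$ is self-dual, and it turns $O_r$ into $Z_r\otimes_Z-$. So it turns $\Theta_\epsilon$ into the tensor product with $\zeta Q_\epsilon$. Transformations between such functors are bimodule maps. Now apply Propositions \ref{prop:transfer} and \ref{prop:zeta}.
\end{proof}

\section{Basis Statements}\label{sec:bases}

Call a morphism $XY\to X'Y'$ \emph{split} if it is a linear combination of horizontal composites $f\otimes g$. Write $c_i:\bP_i\to P_i$ for $x_{i-1,i}\circ\alpha$ if $i\geq1$, and for $\omega_0P_0$ if $i=0$.

\begin{thm}\label{thm:basis}
Let $N$ and $N'$ be parallel basic 1-morphisms, not both $\one_\bullet$. Then $\zeta$ is bijective on $\Hom_\cD(N,N')$. These spaces are as follows.
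\begin{enumerate}
\item $\End(\one_*)=\Bbbk$ and $\Hom(P_i,X)\cong1_iX$. The nonzero spaces $\Hom(\bP_i,X)$ are the lines spanned by $\alpha$, $c_i$, $\id$ and $\gamma$. The mirror statements hold for $Y$.
\item If $N$ or $N'$ is $P_kY$ or $XP_k^\vee$, adjunction reduces $\Hom(N,N')$ to (1).
\item In the other cases, a basis consists of those morphisms below that have the given source and target. Here $\phi$ ranges over $\id$, $\gamma\otimes\id$ and $\id\otimes\gamma$.
\end{enumerate}
\[
\begin{array}{lll}
\mathrm{(a)}&\bP_i\bP_j^\vee\to\bP_{i'}\bP_{j'}^\vee:&\phi,\qquad\gamma\otimes\gamma;\\
\mathrm{(b)}&\bP_i\bP_j^\vee\to Z_t:&\bev_t\circ\phi,\qquad\pi_t\circ\omega_i\circ\bev_i\quad(i=j<t);\\
\mathrm{(c)}&Z_s\to\bP_i\bP_j^\vee:&\phi\circ\bev_0^{-1}\circ\pi,\qquad\sigma_i\circ\pi\quad(1\le i=j\le s+1);\\
\mathrm{(d)}&Z_s\to Z_t:&\pi\quad(s\geq t),\qquad\pi_t\circ\omega_i\circ\pi\quad(i\le s,\ i<t).
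\end{array}
\]
\end{thm}

The proof occupies the next four subsections. Every 2-morphism is a sum of composites of \emph{padded} generators $\Phi g\Psi$, where $g$ is a generator and $\Phi,\Psi$ are composites of generating 1-morphisms.

In each hom-category we will exhibit a class of morphisms that is closed under composition and maps bijectively to bimodule maps. Such a class contains the inverse of each of its invertible members. So we need not check the generators that were added as inverses.

\subsection{Bimodule Maps}
We first check that $\zeta$ sends the listed morphisms to bases. We have $\bP_i=P_i/Zx_{i+1,i}$. So $\Hom(\bP_i,X)$ is the set of $z\in1_iX$ with $x_{i+1,i}z=0$, which gives (1) and (a).

In (b) we need the $z\in1_iZ_t1_j$ with $x_{i+1,i}z=0=zx_{j,j+1}$. These are spanned by $1_t$, $x_{t-1,t}$, $x_{t,t-1}$, and the $c_i$ with $i<t$.

A map from $Z_s$ to a bimodule $M$ is a family $m_k\in1_kM1_k$ that commutes with the arrows and vanishes for $k>s$. For $M=Z_t$, the commuting families are spanned by $1$ and the $c_i$ with $i<t$, which gives (d). When $s=t=\infty$ infinite sums also occur, but the listed elements remain independent.

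For $M=\bP_i\otimes\bP_j^\vee$ there are three cases.
\begin{itemize}
\item If $i=j\geq1$, commuting with $x_{i-1,i}$ forces $m_i=0$. This leaves $m_{i-1}=x_{i-1,i}\otimes x_{i,i-1}$.
\item If $j=i+1$, the only candidate is $m_i=1_i\otimes x_{i+1,i}$. It commutes with the arrows exactly when $i=0$. The case $i=j+1$ is symmetric.
\item If $i=j=0$, then $M=Z_0$.
\end{itemize}
This gives (c). It remains to prove spanning in $\cD$.

\subsection{Closed Diagrams}\label{ssec:closed}
Let $N:*\to*$ be a composite of generators. Let $\hat N$ be the result of erasing its $Z$'s, and let $\pi_N:\hat N\to N$ be the evident map. A \emph{vector} of $N$ is a linear combination of morphisms $\pi_N\circ(|z_1\rangle\otimes\dots\otimes|z_r\rangle)$. By \eqref{eq:neck}, the vectors decompose $N$ into copies of $\one_*$. We show that padded generators send vectors to vectors.

Each generator $g$ satisfies $g\circ\pi=\pi\circ\hat g$, where $\hat g$ is a coupon, cup, cap, identity, or $\omega_0\circ\pi_0$. For $\sigma_i$ this is (R5). So it suffices to apply $\hat g$ to a vector of $\hat N$.

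By (R3) and (R4), $\omega_0\circ\pi_0$ acts on the neighbouring strand as a coupon. The cases of coupons, $\eta$ and $\tau$ are immediate, and $\ev$ joins $|z\rangle\otimes|z'\rangle$ into $|zz'\rangle$. For $\coev$, note that the inverse in (R2) is given by caps carrying the dual basis. Each coefficient of the result is therefore a single circle with coupons, which is a scalar by (R1) and (R2).

Thus $\End(\one_*)=\Bbbk$, and every 2-morphism in $\cD(*,*)$ is a scalar matrix.

\subsection{One-Sided Diagrams}\label{ssec:oneside}
By adjunction, $\zeta$ is bijective on $\Hom(X,X')$ whenever $X$ or $X'$ is unbarred. By Lemma \ref{lem:small} it is also bijective on $\Hom(\bP_i,\bP_j)$ for $j\le i$. Let $\mathcal X$ be the span of all these spaces and the morphisms $\gamma$.

The class $\mathcal X$ is closed under composition. Indeed, padding the second relation of (R6) with $P_{i-1}$ gives $\gamma\circ\gamma=0$. A composite of nonzero maps $\bP_i\to P_k\to\bP_j$ with $j>i$ must have $k=i$ and $j=i+1$. It is then a multiple of $\gamma\circ\pi\circ c_i$, which vanishes since $\pi\circ c_i=0$ in $\End(\bP_i)$.

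The class is also closed under $f\mapsto Z_sf$. The only case to check is that $Z_sf$ goes from $\bP_i$ to $\bP_j$ with $i<j\le s$. Then the source of $f$ is $\bP_i$, and $Z_sf=\pi\circ f$.

Consider a padded generator $\Phi g\Psi$ in $\cD(*,\bullet)$. If $\Phi$ contains some $P_i$, it is a scalar matrix by Section \ref{ssec:closed}. Otherwise $\Phi$ is some $Z_s$, so we may take $\Phi=\one_\bullet$ and $\Psi$ basic.
\begin{itemize}
\item Coupons, $\ev_kX$ and $\coev_kX$ have unbarred source or target.
\item The morphisms $\pi_tX$ and $\omega_0X$ never go from $\bP_i$ to $\bP_j$ with $j>i$.
\item The morphism $\sigma_kX$ has zero source or target unless $X=P_{k-1}$, when it is $\gamma$.
\end{itemize}
Hence $\mathcal X$ contains all morphisms. With the mirror symmetry this proves (1), and (2) follows.

\subsection{Two-Sided Diagrams}
Let $\cN$ be the ideal of morphisms that factor through sums of 1-morphisms $P_kY$ and $XP_k^\vee$. Let $\cB$ be the span of (a)--(d) and of the spaces in (2). By (R6) and (R7),
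\[
\bev_t\circ(\gamma\otimes\gamma)=\pi_t\circ\omega_{t-1}\circ\bev_{t-1},\qquad(\gamma\otimes\gamma)\circ\bev_0^{-1}=\sigma_1 ,
\]
and $\pi_t\circ\omega_i=0$ for $t\le i$. So in (b) and (c) we may allow any split $\phi$, and in (b) and (d) we may drop the condition $i<t$.

\begin{lem}\label{lem:N}
$\cN\subset\cB$.
\end{lem}
\begin{proof}
By symmetry, consider a composite $N\to P_kY\to N'$ in one of the cases (a)--(d). By adjunction it equals
\[
\Tr_k(h)=(\ev_kN')\circ(P_kh)\circ(\coev_kN)
\]
for some $h:P_k^\vee N\to P_k^\vee N'$. All such $h$ are known from Section \ref{ssec:oneside}. By (R1), coupons slide around the trace.

(a) Here $h$ is a sum of horizontal composites, so $\Tr_k(h)$ is split.

(b) The trace is a sum of terms $(\ev_kZ_t)\circ(f\otimes g)$ with $f:\bP_i\to P_k$ and $k\le t$. If $k=t$, then $\ev_tZ_t=\bev_t\circ(\pi\otimes\id)$, and we are done.

If $k<t$, the term is $\pi_t\circ\ev_k\circ(f\otimes g)$, and we may take $f,g\in\{\alpha,c_k\}$. For $\alpha\otimes\alpha$ use (R7). Otherwise assume $f=c_k$, by symmetry. If $k\geq1$, write $f=x_{k-1,k}\circ\alpha$ and slide the coupon across the cap. Its composite with $g$ is zero by (1). If $k=0$, the interchange law gives
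\[
\ev_0\circ(\omega_0P_0\otimes g)=\omega_0\circ\bev_0\circ(\id\otimes(\pi\circ g)),
\]
which is a multiple of $\omega_0\circ\bev_0$, or zero.

(c) The trace is a sum of terms $(f\otimes g)\circ(\coev_kZ_s)$, where $f:P_k\to\bP_i$ is a coupon followed by $\pi$. After sliding the coupon we may assume $k=i\le s$ and $f=\pi$. By (1), $g$ factors through $\pi:P_i^\vee Z_s\to\bP_i^\vee$. By (R5) and Lemma \ref{lem:small}, the term is zero if $i=0$, and otherwise is $\sigma_i\circ\pi$ followed by a split map. By (R6) it is a multiple of $\sigma_i\circ\pi$.

(d) We have $k\le\min(s,t)$. If $k=t$, the trace is $\bev_t$ composed with a morphism treated in (c). So it is a multiple of $\bev_t\circ\sigma_t\circ\pi=\pi_t\circ\omega_{t-1}\circ\pi$, or zero if $t=0$.

If $k<t$, then $h$ is a combination of $c_k$ and, when $k<s$, the identity. The trace of the identity is $\pi_t\circ t_k\circ\pi$, which lies in $\cB$ by \eqref{eq:omega}. For $k\geq1$, factoring $c_k$ through $P_{k-1}^\vee$ and sliding gives $\Tr_k(c_k)=\Tr_{k-1}(c_{k-1})$. Finally $c_0=P_0^\vee(\pi_t\circ\omega_0\circ\pi)$. So $\Tr_0(c_0)$ is $\pi:Z_s\to Z_0$ followed by an element of $\cN(Z_0,Z_t)$. Since $Z_0\cong\bP_0\bP_0^\vee$, case (b) shows that this element is a multiple of $\pi_t\circ\omega_0$.
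\end{proof}

Call the following morphisms \emph{elementary}:
\[
\gamma\otimes\id,\quad\id\otimes\gamma,\quad\bev_i,\quad\bev_0^{-1},\quad\sigma_i,\quad\omega_0,\quad\pi:Z_s\to Z_t .
\]
Modulo $\cN$, the entries of a padded generator $\Phi g\Psi$ in $\cD(\bullet,\bullet)$ are combinations of composites of elementary morphisms. Indeed, if $\Phi$ or $\Psi$ passes through $*$, the entries are split. Otherwise we have $Z_sgZ_t$, and there are three cases.
\begin{itemize}
\item For $g=\ev_k$ or $\coev_k$, it lies in $\cN$ unless $s=t=k$. Then it is $\bev_k$ or, by (R5), $\sigma_k\circ\pi$ (zero if $k=0$).
\item For $g=\sigma_k$, it is $\sigma_k$ if $s,t\geq k$, and has zero target otherwise.
\item For $g=\pi_k$ or $\omega_0$, it is $\pi$ or $\pi\circ\omega_0$ respectively.
\end{itemize}
By \eqref{eq:omega}, the elements of $\cB$ are also such combinations modulo $\cN$. By Lemma \ref{lem:N}, it remains to show that $\cB$ is stable under postcomposition with elementary morphisms.

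Consider first the basis elements with target $\bP_i\bP_j^\vee$. For those in (a) the assertion is clear. It follows for $\phi\circ\bev_0^{-1}\circ\pi$ by applying (a) and (b) with source $\bP_0\bP_0^\vee$. For $\sigma_i\circ\pi$ it is (R6) and (R7).

Now consider those with target $Z_t$. They can be followed by $\pi$ or $\sigma_{t+1}$ and, if $t=0$, by $\omega_0$ or $\bev_0^{-1}$. For the basis element $\pi$ the assertion is clear.

For $\bev_t\circ\phi$, we have $\sigma_{t+1}\circ\bev_t=\gamma\otimes\gamma$. For $t'<t$ we have $\pi\circ\bev_t=0$ in $\Hom(\bP_t\bP_t^\vee,Z_{t'})$, by Lemma \ref{lem:small} and $Z_{t'}\bP_t=0$. The two extra cases at $t=0$ are immediate.

The remaining elements end in $\pi_t\circ\omega_i$, with $t\geq1$. Composing with $\pi$ preserves this form, and $\sigma_{t+1}\circ\pi_t\in\cN$ by (R5). This completes the proof of Theorem \ref{thm:basis}.\qed

\subsection{Full Faithfulness and Dimensions}

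\begin{thm}\label{thm:main}
In characteristic zero, and for every $q$, the 2-functor $\rho:\Wl\to\Bim$ is an equivalence on every hom-category.
\end{thm}
\begin{proof}
The entries of $Q_\epsilon$ are sums of basic 1-morphisms other than $\one_\bullet$. So $\rho$ is bijective on 2-morphisms, by Proposition \ref{prop:rep} and Theorem \ref{thm:basis}. Both sides are the additive Karoubi completions of their 2-categories of words.
\end{proof}

Section \ref{ssec:basic} and Theorem \ref{thm:basis} therefore give a basis of every space $\Hom(I_\epsilon,I_{\epsilon'})$.

An \emph{$\epsilon$-path} is a sequence $\lambda_0,\dots,\lambda_d$ with $0\le\lambda_i\le n_i$, $\lambda_0\equiv m\pmod2$ and $|\lambda_i-\lambda_{i-1}|=1$. Let $w(\epsilon,\epsilon')$ be the number of pairs of an $\epsilon$-path and an $\epsilon'$-path with the same endpoints. For a functor $\Psi$ preserving good modules, let $\ch\Psi$ be the matrix of multiplicities $(\Psi\nabla(\mu):\nabla(\lambda))$. Then $w(\epsilon,\epsilon')$ is the entrywise inner product $\langle\ch\Theta_\epsilon,\ch\Theta_{\epsilon'}\rangle$.

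\begin{cor}\label{cor:dim}
In characteristic zero, $\dim\Hom(I_\epsilon,I_{\epsilon'})\geq w(\epsilon,\epsilon')$. Equality holds for all parallel words if and only if $\ell\in\{2,\infty\}$.
\end{cor}
\begin{proof}
The case $\ell=\infty$ is clear, so let $\ell<\infty$. Let $v_k$ be the basis vector of index $k$. The functors represented by basic 1-morphisms have
\[
\ch P_i=v_i+v_{i+1},\qquad\ch\bP_i=v_i,\qquad\ch Z_s=\sum_{k\le s}v_k\otimes v_k,
\]
with the same formulas for $Y$, and $\ch XY=\ch X\otimes\ch Y$. Compare these with Theorem \ref{thm:basis}. The dimension of $\Hom(N,N')$ is $\langle\ch N,\ch N'\rangle$ plus the number of basis elements that involve $\gamma$ or equal $\sigma_{s+1}:Z_s\to\bP_{s+1}\bP_{s+1}^\vee$. This proves the inequality.

If $\ell=2$, every step of a walk enters or leaves $\bullet_1$. A summand of $Q_\epsilon$ can then involve $\bP_i$ only for $i=n/2$, and $\bP_j^\vee$ only for $j=m/2$. It can be $Z_s$ only for the empty word, with $s=m/2=n/2$. None of the extra basis elements connects such summands, so equality holds.

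If $\ell\geq3$, take $m=0$, and let $I_\epsilon=\Res^{\ell-1}\Ind^{2\ell-1}$ and $I_{\epsilon'}=\Ind^\ell$. The walk
\[
\bullet_1,\dots,\bullet_{\ell-1},*_0,\bullet_{\ell-1},\dots,\bullet_1,*_1,\bullet_1,\dots,\bullet_{\ell-1}
\]
contributes $\bP_1\bP_0^\vee$ to $Q_\epsilon$. The walk $\bullet_1,\dots,\bullet_{\ell-1},\bullet_{\ell-2},\bullet_{\ell-1}$ contributes $Z_0$ to $Q_{\epsilon'}$. The extra element $(\gamma\otimes\id)\circ\bev_0^{-1}$ connects them, so the inequality is strict.
\end{proof}

For $\ell=3$ the last example has exactly one extra element, and $w=\dim\TL_5=42$. This gives the number $43$ in the introduction.

\section{Indecomposable 1-Morphisms and the Grothendieck Group}\label{sec:K0}

In this section $\Bbbk$ and $q$ are arbitrary.

\subsection{Truncated Tensor Functors}
Let $\sE(q)$ be the category of summands of finite sums of the endofunctors $O_{a_0}VO_{a_1}\cdots VO_{a_d}$ of $\sR$. These are left exact, are exact on good modules, and preserve goodness. Their morphism spaces are finite dimensional, so $\sE(q)$ is Krull-Schmidt. We have $VO_a=O_{a+1}VO_a$ and, by adjunction, $O_aV=O_aVO_{a+1}$. So $\sE(q)$ is closed under composition on either side with $V$ and with the projections onto the $\sR_j$.

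The \emph{degree} $(\lambda,\mu)$ of a nonzero $\Psi\in\sE(q)$ consists of the largest row and the largest column in the support of $\ch\Psi$. Then $\Psi=O_\lambda\Psi O_\mu$, since this holds on good modules. If $\ell=\infty$, there is exactly one indecomposable of each degree, namely $L(\lambda)\otimes\Hom(L(\mu),-)$.

Now let $\ell<\infty$, and let $\Phi\in\sE(q')$ be indecomposable of degree $(a,b)$.
\begin{itemize}
\item A \emph{left factor} for $\Phi$ is the inclusion $\sS\to\sR$, or one of $O_aF$ and $F$ with values in a chosen regular $\sR_j$.
\item A \emph{right factor} for $\Phi$ is the projection $\sR\to\sS$, or one of $GO_b$ and $G$ applied to the component in a chosen regular $\sR_j$.
\end{itemize}

\begin{thm}\label{thm:class}
The following is a complete list, without repetition, of the indecomposable objects of $\sE(q)$:
\begin{enumerate}
\item $A\Phi B$, where $\Phi\in\sE(q')$ is indecomposable, $A$ is a left factor and $B$ is a right factor;
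\item $O_s:\sR_j\to\sR_{j'}$, where $s\geq1$ and $0<j,j'<\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:FG}(2), $\sE(q)$ contains $\sE(q')$ as functors on $\sS$. So it contains all the listed functors.

\emph{Completeness.} Expand $O_{a_0}V\cdots VO_{a_d}$ as a sum over walks in $\{0,\dots,\ell\}$. A walk avoiding $0$ and $\ell$ gives zero or some $O_s$. For $s=0$ this is $(O_0F)O_0(GO_0)$, which has type (1).

In any other walk, each segment between consecutive visits to $\{0,\ell\}$ is a component of some $GO_sF$. It lies in $\sE(q')$ by Lemma \ref{lem:FG}(4). So the walk gives $(O_sF)\Phi(GO_t)$ with $\Phi\in\sE(q')$, where an outer factor is omitted if that end of the walk lies in $\{0,\ell\}$.

By Lemma \ref{lem:FG}(3) we may replace $\Phi$ by $O_s\Phi O_t$, and then by an indecomposable summand, of degree $(a,b)$ with $a\le s$ and $b\le t$. By the same lemma, $O_sF\Phi=F\Phi$ if $s>a$, and $\Phi GO_t=\Phi G$ if $t>b$. So we obtain sums of functors of type (1).

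\emph{Indecomposability.} For a left exact $\Psi:\sC\to\sC$, define a bifunctor on $\sS$ by
\[
\Psi^\flat(M,M')=\Hom(\iota M,\Psi\iota M').
\]
At an end where the source or target is $\sS$, omit $\iota$ both here and below. This construction is additive in $\Psi$. It is also nonzero when $\Psi$ is nonzero. Indeed, a nonzero left exact functor is nonzero on some simple module, and all simple modules lie in the image of $\iota$.

Let $\Psi=(O_sF)\Phi(GO_t)$ with $s\geq a$ and $t\geq b$. The submodule $GO_t\iota M'$ of $G\iota M'=M'$ has index at most $t$ and contains $G\iota O_tM'$. So it equals $O_tM'$, and $\Psi\iota M'=O_sF\Phi M'$. Adjunction gives
\[
\Hom(\iota M,F\Phi M')\cong\Hom(M,\Phi M').
\]
The map corresponding to $f$ factors through $\iota(f):\iota M\to\iota\Phi M'$, so it lands in $O_aF\Phi M'$. Therefore $\Psi^\flat\cong\Hom(-,\Phi-)$. By Yoneda's lemma, $\Psi$ is indecomposable and determines $\Phi$.

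For type (2), $\End(O_s)$ is the centre of the subcategory of $\sC$ of index at most $s$. The formula for $G\nabla_k$ shows that the indecomposable module $\nabla_k$ contains both $L_k$ and $L_{k-1}$. So this subcategory is a single block, and $O_s$ is indecomposable.

\emph{No repetition.} The formulas for $F\nabla(k)$ and $G\nabla_k$ show that the largest row of $\ch(A\Phi B)$ has index $a$ for $A=O_aF$, and $a+1$ for $A=F$. The same holds for columns. So $A\Phi B$ also determines $A$ and $B$. Finally, for $s\geq1$ the bifunctor $O_s^\flat$ splits nontrivially by the parity of $M'$. Hence type (2) is disjoint from type (1).
\end{proof}

\subsection{Grothendieck Group}
Let $N_q(\lambda,\mu)$ be the number of indecomposables of degree $(\lambda,\mu)$ in $\sE(q)$. For $k=\lfloor\lambda/\ell\rfloor$, put $\lambda^\downarrow=\{k\}$ if $\ell\mid\lambda+1$, and $\lambda^\downarrow=\{k,k-1\}\cap\mathbb Z_{\geq0}$ otherwise. Theorem \ref{thm:class} gives
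\begin{equation}\label{eq:count}
N_q(\lambda,\mu)=\chi+\sum_{a\in\lambda^\downarrow}\sum_{b\in\mu^\downarrow}N_{q'}(a,b).
\end{equation}
Here $\chi=1$ if $\lfloor\lambda/\ell\rfloor=\lfloor\mu/\ell\rfloor\geq1$ and $\ell$ divides neither $\lambda+1$ nor $\mu+1$, and $\chi=0$ otherwise.

In characteristic zero, $N_{q'}=1$. In characteristic $p$, the formula applies again to $q'$, with $\ell=p$. The degree decreases until it reaches $(0,0)$, where the only indecomposable is $O_0$. So all these numbers are finite and determined.

\begin{cor}\label{cor:K0}
The split Grothendieck group of $\Bim(m,n)$ is free of finite rank, with the following basis.
\begin{enumerate}
\item If $\delta\neq0$: the indecomposables of $\sE(q)$ of degree $(\lambda,\mu)$ with $\lambda\le n$, $\mu\le m$, $\lambda\equiv n$ and $\mu\equiv m\pmod2$. The rank is the sum of the corresponding $N_q(\lambda,\mu)$.
\item If $\delta=0$: one functor $A\Phi B$ for each indecomposable $\Phi\in\sE(q')$ of degree $(a,b)$ with $a\le n/2$ and $b\le m/2$, together with the identity if $m=n$ is even and positive. Here $A=O_{n/2}F$ for even $n$ and $B=GO_{m/2}$ for even $m$, and these factors are omitted for odd $n$ or $m$.
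\end{enumerate}
\end{cor}
\begin{proof}
Each $\Theta_\epsilon$ is the restriction of an object of $\sE(q)$. If $\delta\neq0$, the inclusion $\sR^n\to\sR^{n+2}$ is a summand of $U^2$, and its right adjoint $O_n$ is a summand of $D^2$. So every $O_nO_{a_0}V\cdots VO_{a_d}$ from $\sR^m$ to $\sR^n$ is a summand of some $\Theta_\epsilon$. This proves (1).

If $\delta=0$, then $\sR^{2r}$ and $\sR^{2r+1}$ are the parts of $\sC$ and $\sS$ of index at most $r$. Every step of a word passes between $\sC$ and $\sS$, so a nonempty word gives a sum of the stated functors $A\Phi B$. By Lemma \ref{lem:FG}(2), between odd levels $U^2$ contains both the inclusion and $V$, and $D^2$ contains the truncation. Hence every such $\Phi$ occurs. The empty word at a positive even level has type (2) in Theorem \ref{thm:class}.
\end{proof}

The multiplication is determined by the same recursion. In a product $(A\Phi B)(A'\Phi'B')$, the middle term $BA'$ is zero, an identity, $GF$, or $GO_sF$. The last two are expanded by Lemma \ref{lem:FG}(2) and (4). This reduces the product to one in $\sE(q')$, and the result is put in normal form as in the proof of Theorem \ref{thm:class}. A factor of type (2) only changes a truncation and the choice of regular block.

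\appendix
\section{Results on Quantum $\mathfrak{sl}_2$}\label{sec:app}

Let $\sR=\sR(q)$ be the category of finite dimensional weight modules of type 1 over Lusztig's divided power quantum $\mathfrak{sl}_2$. Let $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$ be the simple, Weyl and dual Weyl modules. Put $V=\nabla(1)$, and $\nabla(-1)=0$. Let $\sR^n$ consist of the modules whose weights are at most $n$ and congruent to $n$ modulo $2$. Let $O_aX$ be the largest submodule of $X$ with weights at most $a$. A module is \emph{good} if it is filtered by dual Weyl modules. The following facts hold for any $\Bbbk$ and $q$, with $\ell<\infty$ in (A3)--(A5).

\begin{itemize}
\item[(A1)] \cite{Don,Rin}. The category $\sR^n$ is a highest weight category. Its injective objects are good, and summands of good modules are good. The functor $O_a$ is exact on good modules, and $O_a\nabla(\lambda)$ is $\nabla(\lambda)$ for $\lambda\le a$ and zero otherwise. We have $\mathrm{Ext}^1(T,X)=0$ for tilting $T$ and good $X$. Every good module in $\sR^n$ is a quotient of a tilting module in $\sR^n$ with good kernel. The module $V$ is self-dual, and there are exact sequences
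\[
0\to\nabla(\lambda-1)\to V\otimes\nabla(\lambda)\to\nabla(\lambda+1)\to0 .
\]
If $\ell=\infty$, then $\sR$ is semisimple.

\item[(A2)] \cite{DPS,STWZ}. The module $V^{\otimes n}$ is tilting and $\End(V^{\otimes n})\cong\TL_n$, compatibly with the inclusions $x\mapsto\id_V\otimes x$.

\item[(A3)] \cite{And03,Jan}. We have $\sR=\bigoplus_{j=0}^\ell\sR_j$, where the simple modules of $\sR_j$ are the $L(\lambda)$ with $\lambda+1\equiv\pm j\pmod{2\ell}$.

\item[(A4)] \cite[Ch.~35]{Lus}, \cite{Don,STWZ}. Put $q'=q^{\ell^2}=\pm1$. Pullback along the Frobenius map is an exact monoidal functor $X\mapsto X^{[1]}$ from $\sR(q')$ to $\sR(q)$. For $0\le r<\ell$ we have $L(r)=\nabla(r)$ and $L(r+\ell k)\cong L(r)\otimes L(k)^{[1]}$.

\item[(A5)] The functor $X\mapsto L(\ell-1)\otimes X^{[1]}$ is an equivalence $\sR(q')\to\sR_0\oplus\sR_\ell$, and sends $\nabla(k)$ to $\nabla(\ell k+\ell-1)$.
\end{itemize}

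Statement (A5) is the Steinberg equivalence; see \cite{And18}. Since conventions at even roots of unity vary, we recall the argument in rank one. Let $\mathsf f^{(r)}$ be the lowering divided powers, and write $v$ for highest weight vectors. For $0\le r<\ell$, the canonical map $\Delta(\ell k+\ell-1)\to L(\ell-1)\otimes\Delta(k)^{[1]}$ sends $\mathsf f^{(r+\ell t)}v$ to a nonzero multiple of $\mathsf f^{(r)}v\otimes\mathsf f^{(t)}v$. So it is an isomorphism, and the dual statement holds for $\nabla$. The functor is exact and faithful, so it induces isomorphisms on all groups $\mathrm{Ext}^*(\Delta,\nabla)$. The $\Delta$'s and the $\nabla$'s each generate the bounded derived categories, so it is an equivalence.

\end{document}
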